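\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title[Steklov problems with narrow gaps and cusps]{Sharp Weyl laws for Steklov problems with narrow gaps and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Steklov eigenvalues of planar domains that become very thin. When two boundary curves are at distance $\varepsilon$, we determine the counting function up to an error bounded independently of both $\varepsilon$ and the spectral parameter $\lambda$. For domains with outward cusps of order $a\in(1,2)$, we prove a Weyl law with an explicit second term of order $\lambda^{1-1/a}$ and a bounded remainder. We also find the analogue of the Fox--Kuttler formula, with error $o(1)$, for containers whose bottom is tangent to the free surface.
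\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Steklov problem
\begin{equation}\label{steklov}
\Delta u=0\quad\mbox{in }\Omega,\qquad \partial_{\mathbf n}u=\lambda u\quad\mbox{on }\partial\Omega,
\end{equation}
where $\Omega\subset\bR^2$ is a bounded domain with a narrow gap or an outward cusp. When the spectral condition is imposed only on a horizontal part of the boundary, the problem describes the sloshing of a liquid. The number $\cN(\lambda)$ of eigenvalues less than $\lambda$ is the index of the form
$$
Q_\lambda(u)=\int_\Omega|\nabla u|^2-\lambda\int_{\partial\Omega}u^2,
\qquad u\in W^{1,2}(\Omega),\quad u|_{\partial\Omega}\in L^2(\partial\Omega).
$$
Here the index, written $\ind$, is the largest dimension of a subspace on which the form is negative definite.

For smooth domains, the results of Rozenblum \cite{Ro} and of Girouard, Parnovski, Polterovich, and Sher \cite{GPPS} imply the sharp Weyl law
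\begin{equation}\label{weyl}
\cN(\lambda)=\frac{|\partial\Omega|}{\pi}\lambda+O(1).
\end{equation}
Levitin, Parnovski, Polterovich, and Sher \cite{LPPS2} obtained \eqref{weyl}, together with much finer asymptotics, for curvilinear polygons with angles in $(0,\pi)$. Recently, Galkowski, Malagutti, and Wang \cite{GMW} treated all angles in $(0,2\pi)$. We refer to \cite{CGGS} for a survey.

Much less is known when the angle is zero. Nazarov and Taskinen \cite{NT1} showed that for a cusp of width $x^a$ the spectrum is discrete exactly when $a<2$. In \cite{NT2} they described how eigenvalues in a bounded interval generate the continuous spectrum when a quadratic cusp is approximated by blunted ones. Karpukhin, Lagac\'e, and Polterovich \cite{KLP} proved Weyl's law with remainder $o(\lambda)$ for a class of domains that includes cusps with $a<2$. To our knowledge, the true size of this remainder has remained open. The situation is similar for a smooth domain with two boundary curves at distance $\varepsilon$. There the estimates of Provenzano and Stubbe \cite{PS} bound the remainder in \eqref{weyl} only by $C/\varepsilon$.

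We determine the remainder in both cases up to $O(1)$, which is optimal because $\cN$ takes integer values. For $H>0$, let $k_N(H)$ and $k_D(H)$ be the positive roots of
$$
k_N\tanh(k_NH)=1,\qquad k_D\coth(k_DH)=1.
$$
The second root exists for $H>1$, and we set $k_D=0$ for $H\le1$. Let
$$
K=k_N+k_D-2,\qquad \Phi(t)=\int_\bR K(t+s^2)\,ds .
$$
Then $\Phi(t)=\log(1/t)+O(1)$ as $t\to0$, and $\Phi(t)=O(e^{-2t})$ as $t\to\infty$.

We begin with a narrow gap. Fix finitely many $C^3$ Jordan curves that are disjoint, except that two of them touch at the origin. Translate these two by $(0,\pm\varepsilon/2)$. We assume that the resulting curves bound a domain $\Omega_\varepsilon$ which is given near the origin by
$$
g_-(x)<y<g_+(x),\qquad g_\pm(0)=\pm\varepsilon/2,\quad g_\pm'(0)=0,
$$
and that its half-width satisfies
\begin{equation}\label{gap}
h(x):=\frac{g_+(x)-g_-(x)}2=\frac\varepsilon2+cx^2+O(|x|^3),\qquad c>0.
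\end{equation}
This covers two closely spaced holes, and a hole close to the outer boundary.

\begin{theorem}\label{thm_gap}
There are $\varepsilon_0>0$ and $C$, depending only on the curves, such that the counting function of $\Omega_\varepsilon$ satisfies
$$
\left|\cN(\lambda)-\frac{|\partial\Omega_\varepsilon|}{\pi}\lambda
-\frac1\pi\Big(\frac\lambda c-\frac14\Big)_+^{1/2}\Phi\Big(\frac{\lambda\varepsilon}2\Big)\right|\le C
$$
for all $\varepsilon\in(0,\varepsilon_0)$ and all $\lambda>0$.
\end{theorem}

In particular, $\cN(\lambda)$ stays bounded as $\varepsilon\to0$ if $\lambda\le c/4$, and grows like $|\log\varepsilon|$ for fixed $\lambda>c/4$. The supremum over $\lambda$ of the remainder in \eqref{weyl} has the exact order $\varepsilon^{-1/2}$.

Next we consider cusps. We call $h\in C^1[0,x_0]\cap C^2(0,x_0]$ a \emph{profile of order} $a>1$ if $h>0$ on $(0,x_0]$ and, for some $c>0$,
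\begin{equation}\label{profile}
h(0)=0,\qquad h'(x)=acx^{a-1}(1+o(1)),\qquad h''(x)=O(x^{a-2})\quad\mbox{as }x\to0.
\end{equation}
A boundary point is a \emph{cusp of order} $a\in(1,2)$ if, after a rigid motion, the domain is given near that point by $x>0$, $g_-(x)<y<g_+(x)$, where
$$
g_\pm\in C^1[0,x_0]\cap C^3(0,x_0],\qquad g_\pm(0)=g_\pm'(0)=0,\qquad g_\pm'''(x)=O(x^{a-3}),
$$
and $h=(g_+-g_-)/2$ is a profile of order $a$. No symmetry is assumed. We denote
$$
I_N(a)=\int_0^1(r\artanh r)^{1/a}\frac{dr}{r^2},\qquad
I_D(a)=\int_0^1\Big(\frac{\artanh r}{r}\Big)^{1/a}dr .
$$
Comparing the integrands shows that $I_D(a)<I_N(a)<\infty$ for $1<a<2$.

\begin{theorem}\label{thm_cusp}
Let $\Omega$ be bounded by finitely many disjoint Jordan curves. Assume that $\partial\Omega$ has finitely many cusps, with profiles $h_j$ of orders $a_j\in(1,2)$, and is otherwise piecewise $C^3$ with angles in $(0,2\pi)$. Then, as $\lambda\to\infty$,
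\begin{equation}\label{cusp1}
\cN(\lambda)=\frac{|\partial\Omega|}{\pi}\lambda+\frac\lambda\pi\sum_j\int_0^{x_0}K(\lambda h_j(x))\,dx+O(1).
\end{equation}
If at each cusp the term $o(1)$ in \eqref{profile} is $O(x^{a_j-1})$, then
\begin{equation}\label{cusp2}
\cN(\lambda)=\frac{|\partial\Omega|}{\pi}\lambda+\frac1\pi\sum_j\frac{I_N(a_j)-I_D(a_j)}{c_j^{1/a_j}}\,\lambda^{1-1/a_j}+O(1).
\end{equation}
\end{theorem}

For example, the astroid $|x|^{2/3}+|y|^{2/3}<1$ has
$$
\cN(\lambda)=\frac6\pi\Big(\lambda+\big(I_N(\tfrac32)-I_D(\tfrac32)\big)\lambda^{1/3}\Big)+O(1).
$$

In the last part of the paper we study individual eigenvalues of the container
$$
\Omega=\{0<x<L,\ -h(x)<y<0\},
$$
where $h$ is Lipschitz and positive on $(0,L)$. We impose the Steklov condition on $\{y=0\}$, and the Neumann (sloshing) or Dirichlet condition on the bottom. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues. If the bottom meets the free surface at acute angles $\alpha_1,\alpha_2>0$, then
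\begin{equation}\label{FK}
L\lambda_n\pm\frac{\pi^2}8\Big(\frac1{\alpha_1}+\frac1{\alpha_2}\Big)=\pi\Big(n-\frac12\Big)+o(1),
\end{equation}
with the upper sign for sloshing. This was proved in \cite{LPPS1}, confirming a conjecture of Fox and Kuttler \cite{FK}. The formula degenerates as the angles tend to zero. The next theorem gives its replacement.

\begin{theorem}\label{thm_slosh}
For $j=1,2$, assume that $h$, as a function of the distance to the $j$-th endpoint, is a profile of order $a_j>1$ with coefficient $c_j$.

\emph{(i)} If $a_1,a_2<2$, the sloshing eigenvalues satisfy
$$
\lambda_n\int_0^Lk_N(\lambda_nh(x))\,dx=\pi\Big(n-\frac12\Big)+\frac\pi2\sum_{j=1}^2\frac{a_j-1}{2-a_j}+o(1).
$$

\emph{(ii)} For all $a_1,a_2>1$, the Steklov--Dirichlet eigenvalues satisfy
$$
\lambda_n\int_0^Lk_D(\lambda_nh(x))\,dx=\pi\Big(n-\frac12\Big)+o(1).
$$
If the terms $o(1)$ in \eqref{profile} are $o(x^{a_j-1})$, the two left-hand sides can be replaced by
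$$
L\lambda_n+\sum_j\frac{I_N(a_j)}{c_j^{1/a_j}}\lambda_n^{1-1/a_j}
\qquad\mbox{and}\qquad
L\lambda_n-\sum_j\frac{I_D(a_j)}{c_j^{1/a_j}}\lambda_n^{1-1/a_j}.
$$
\end{theorem}

Since $I_N(1)=I_D(1)=\pi^2/8$, formally setting $a_j=1$ and $c_j=\alpha_j$ recovers \eqref{FK}.

The proofs project onto the lowest mode across the narrow region. In water wave theory this ansatz leads to the mild-slope equations of Berkhoff \cite{Be} and Chamberlain and Porter \cite{CP}. The form $(k^{-2}f')'+f=0$ that appears below is due to Porter \cite{Po}, and the phase $\int k$ is that of Keller's ray theory \cite{Ke}; see also \cite{ZMR}. Related projections were used for Robin eigenvalues in peaks by Kova\v r\'\i k and Pankrashkin \cite{KP}. Our main step is a two-sided comparison of forms whose error is quadratic in the slope and uniform from zero to infinite depth. It reduces the problem to Sturm oscillation theory, so that no quasimodes or completeness arguments are needed.

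The comparison is proved in Section 2. In Section 3 we count the zeros of solutions of the reduced equations. Theorems \ref{thm_gap} and \ref{thm_cusp} are proved in Section 4, and Theorem \ref{thm_slosh} in Section 5.

\section{Preliminaries}

Constants, including those implied by $O$ and $\asymp$, are independent of $\lambda$ and $\varepsilon$. We compute all indices on functions that vanish near the tips of the cusps. Such functions are dense in the form domain. Indeed, bounded functions are dense by truncation, and a cutoff that rises from $0$ to $1$ on $r<x<2r$ has energy $O(h(2r)/r)\to0$. The indices will turn out to be finite, so the spectra are discrete.

\subsection{The cross section}
We treat two cases together, N and D. We write $k$ for $k_N$ or $k_D$, and use a dot for $\partial_H$. The definitions give
$$
H=k_N^{-1}\artanh k_N^{-1},\qquad H=k_D^{-1}\artanh k_D,\qquad \frac{|k-1|}{k+1}=e^{-2kH}.
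$$
Thus $k_N$ is decreasing, and $k_N^{-2}=H+O(H^2)$ is analytic at $0$. For $H>1$, $k_D$ is increasing, and $k_D^2=3(H-1)+\cdots$ is analytic at $1$. As $H\to\infty$, the functions $k-1$, $\dot k$, and $\ddot k$ are $O(e^{-2H})$. It follows that $k-1\in L^1(0,\infty)$ and
\begin{equation}\label{kH}
|\dot k|\le\frac{Ck}{H-H_c},\qquad|\ddot k|\le\frac{Ck}{(H-H_c)^2}\qquad\mbox{for }H>H_c,
\end{equation}
where $H_c=0$ in case N and $H_c=1$ in case D.

On $L^2(-H,0)$ consider the form
$$
b(v)=\int_{-H}^0v'(Y)^2\,dY-v(0)^2,
$$
with the condition $v(-H)=0$ in case D and no condition in case N. Let $-E$ be its lowest eigenvalue, and $\psi>0$ the normalized eigenfunction. In case N, $E=k^2$ and $\psi$ is proportional to $\cosh k(Y+H)$. In case D, $E$ is analytic with $\dot E=\psi'(-H)^2>0$ and $E(1)=0$. For $H>1$ we again have $E=k^2$, and $\psi$ is proportional to $\sinh k(Y+H)$. Set
$$
p=\begin{cases}k^{-2}&\mbox{in case N},\\ 1&\mbox{in case D},\end{cases}
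\qquad \ell(v)=\langle v,\dot\psi\rangle+v(-H)\psi(-H),
$$
and let $\dot\psi^\perp$ be the component of $\dot\psi$ orthogonal to $\psi$. Note that $p\le1$.

\begin{lemma}\label{lem_cross}
Let $H>0$ in case N, and $H\ge1/2$ in case D. Then $\ell(\psi)=\dot p/(2p)$. There is an absolute constant $C_1$ such that, for all $v\perp\psi$ in the domain of $b$,
\begin{gather}
p\,\psi(0)^2+p|E|\le C_1,\qquad v(0)^2\le\|v'\|^2\le C_1b(v),\label{coercive}\\
\|\dot\psi^\perp\|^2\le C_1e^{-H},\qquad\ell(v)^2\le C_1e^{-H}b(v).\label{coupling}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\|\psi\|^2=1$ gives $\ell(\psi)=\psi(-H)^2/2$. This is zero in case D. In case N,
$$
\psi(-H)^2=\frac{2k}{kH+\sinh kH\cosh kH}=-\frac{2\dot k}{k}=\frac{\dot p}p .
$$

Testing the eigenvalue equation with $\psi$ and with $v$, we obtain
$$
\|\psi'\|^2=\psi(0)^2-E,\qquad v(0)\psi(0)=\langle v',\psi'\rangle .
$$
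By the Cauchy--Schwarz inequality,
$$
b(v)\ge\frac{E}{\psi(0)^2}\|v'\|^2.
$$
In case N we have $|\psi'|\le k\psi$, so $\psi(0)^2\le2E$, and \eqref{coercive} follows. In case D, $E\to1$ and $\psi(0)^2\to2$ as $H\to\infty$. This gives the first bound in \eqref{coercive}, and also the second one for $H\ge2$. For $H\le2$, the Poincar\'e inequality on the hyperplane $\{v(0)=0\}$ shows that the second eigenvalue of $b$ is at least $\pi^2/H^2>1$. Hence $\|v\|^2\le b(v)$. Since $v(0)^2\le\frac12\|v'\|^2+2\|v\|^2$, we get $\|v'\|^2\le6b(v)$.

It remains to prove \eqref{coupling}. For large $H$, $\psi$ is the normalization of $e^{kY}\pm e^{-k(Y+2H)}$. Together with continuity in $H$, this yields
$$
\|\dot\psi\|+\psi(-H)\le Ce^{-H}\qquad\mbox{for }H\ge1/2.
$$
As $\sup|v|\le(1+\sqrt H)\|v'\|$, we obtain \eqref{coupling} for these $H$. Now let $H<1/2$ in case N. Up to a multiple of $\psi$, we have $\dot\psi=m\psi$, where
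$$
m=\big(k+\dot k(Y+H)\big)\tanh k(Y+H).
$$
Since $k$ decreases and $kH$ increases, $0\le m\le k\tanh kH=1$. Thus $\|\dot\psi^\perp\|\le1$. The function $v$ vanishes somewhere, so $\sup|v|\le\sqrt H\|v'\|$. Also $\psi(-H)=\min\psi\le H^{-1/2}$. Therefore $|\ell(v)|\le(H+1)\|v'\|$.
\end{proof}

\subsection{Reduction to one dimension}
Let $H$ be positive and Lipschitz on a bounded open interval $J$, and let $\eta\ge0$ be a function on $J$. On the \emph{channel} $\{X\in J,\ -H(X)<Y<0\}$ define
$$
q_\pm(u)=\int_J\Big[(1\pm\eta)\int_{-H}^0|\nabla u|^2\,dY-(1\mp\eta)\,u(X,0)^2\Big]dX,
$$
with $u=0$ on the bottom in case D. Each end of $J$ is either \emph{free}, meaning that nothing is imposed, or \emph{closed}, meaning that functions vanish near it. An end where $H=0$ is always closed. With $p$ and $E$ evaluated at $H(X)$, put
\begin{equation}\label{reduced}
t_\pm(f)=\int\big[(1\pm\delta)pf'^2-(pE\mp\delta)f^2\big]dX,\qquad
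\delta=C_0(\eta+H'^2e^{-H}).
\end{equation}
These forms carry the same end conditions as $q_\pm$. In case D they are taken only over $\{H>1/2\}$, which will always be an interval. Any new end of this interval is closed for $t_+$ and free for $t_-$.

\begin{proposition}\label{prop_red}
There is an absolute constant $C_0$ such that, if $\delta\le1/2$, then
$$
\ind t_+\le\ind q_+\le\ind q_-\le\ind t_- .
$$
\end{proposition}

\begin{proof}
We may assume $\eta\le1/3$. In case D, a section with $H\le1/2$ has $u(X,0)^2\le\frac12\|u_Y\|^2$, so it contributes a nonnegative amount to $q_-$. On every other section write
$$
u=\sqrt p\,f\psi+v,\qquad v\perp\psi .
$$
The integrand of $q_\pm$ then equals
\begin{equation}\label{integrand}
(1\pm\eta)\big(\|u_X\|^2-pEf^2+b(v)\big)\pm2\eta\,u(X,0)^2,
\end{equation}
and $u(X,0)^2\le2C_1(f^2+b(v))$ by \eqref{coercive}. Differentiating $\sqrt p\,f=\langle u,\psi\rangle$ gives $(\sqrt p\,f)'=\langle u_X,\psi\rangle+H'\ell(u)$. Because $\ell(\psi)=\dot p/(2p)$, the terms containing $H'f$ cancel, and
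\begin{equation}\label{cancel}
\langle u_X,\psi\rangle=\sqrt p\,f'-H'\ell(v).
\end{equation}
By \eqref{coupling} and Young's inequality,
$$
\|u_X\|^2\ge\langle u_X,\psi\rangle^2\ge(1-4C_1H'^2e^{-H})pf'^2-\tfrac14b(v).
$$
Insert this into \eqref{integrand}. If $C_0$ is large, the total coefficient of $b(v)$ is nonnegative, and $q_-(u)\ge t_-(f)$. Thus $u\mapsto f$ maps a negative subspace of $q_-$ injectively onto a negative subspace of $t_-$.

Conversely, take $u=\sqrt p\,f\psi$, extended by zero if necessary. By \eqref{cancel},
$$
\|u_X\|^2=pf'^2+pf^2H'^2\|\dot\psi^\perp\|^2.
$$
Hence $q_+(u)\le t_+(f)$ by \eqref{integrand} and Lemma \ref{lem_cross}.
\end{proof}

\subsection{The Pr\"ufer angle}
Write $P=(1\pm\delta)p$ and $V=pE\mp\delta$. Let $f\not\equiv0$ solve
\begin{equation}\label{ode}
(Pf')'+Vf=0 .
\end{equation}
Where $k>0$, define a continuous angle $\theta$ by $f=\rho\sin\theta$ and $Pf'=pk\rho\cos\theta$, with $\rho>0$. If $f$ satisfies the boundary condition at the left end, we take $f>0$ near that end, and normalize $\theta$ so that it equals $n\pi$ at the $n$-th interior zero.

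We use the following facts from Sturm's theory for regular problems; see \cite{We}. Changing the end conditions, or cutting the interval in two, changes the index by a bounded amount. If $\Delta\theta$ is the increment of $\theta$ over the interval, the index is $\Delta\theta/\pi+O(1)$. Finally, let $\theta_1$ be the angle started at the left end, and $\theta_2$ the angle started at the right end in the reflected variable. If both are evaluated at the same point, then
\begin{equation}\label{sturm}
\ind t_\pm=\#\{n\ge1:\ n\pi<\theta_1+\theta_2\}.
\end{equation}

\begin{lemma}\label{lem_wkb}
Let $\sigma=(1/k)'$, the derivative being in $X$. On any compact interval where $k>0$,
\begin{equation}\label{wkb1}
\Big|\Delta\theta-\int k\Big|\le C\int\Big(\frac{|k'|}k+\delta(k+k^{-1})\Big).
\end{equation}
If moreover $H\in C^2$ and $|\sigma|\le M$, then
\begin{equation}\label{wkb2}
\Big|\Delta\theta-\int k\Big|\le C_M\Big(\sup|\sigma|+\int\big(k\sigma^2+|\sigma'|+\delta(k+k^{-1})\big)\Big).
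\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde\sigma=(pk)'/(pk^2)$. This equals $\sigma$ in case N and $-\sigma$ in case D. By \eqref{ode},
\begin{align*}
\theta'&=\frac{pk}P\cos^2\theta+\frac V{pk}\sin^2\theta+\frac{k\tilde\sigma}2\sin2\theta\\
&=k\Big(1+\frac{\tilde\sigma}2\sin2\theta\Big)+O\big(\delta(k+k^{-1})\big),
\end{align*}
which proves \eqref{wkb1}. The oscillating term cancels in
$$
\Big(\theta+\frac{\tilde\sigma}4\cos2\theta\Big)'
=\theta'\Big(1-\frac{\tilde\sigma}2\sin2\theta\Big)+\frac{\tilde\sigma'}4\cos2\theta,
$$
and integration gives \eqref{wkb2}.
\end{proof}

\section{The reduced equations}

In this section $h$ is either a profile of order $a$, or the half-width \eqref{gap} on $x>0$. In the latter case we put $a=2$. Unless stated otherwise, $\lambda\ge\lambda_0$, where $\lambda_0$ is a large constant. Let
$$
\omega=\lambda^{1/a-1},\quad x_1=(\lambda^{-1}\log^2\lambda)^{1/a},\quad J=(0,\lambda x_1),\quad H(X)=\lambda h(X/\lambda).
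$$
Then
\begin{equation}\label{Hbounds}
H'\asymp\omega^aX^{a-1},\qquad|H''|\le C\omega^aX^{a-2},\qquad|J|\le\omega^{-1}\log^2\lambda .
\end{equation}
We assume throughout that
\begin{equation}\label{dsmall}
\delta\le C\omega^2\log^2\lambda,\qquad\mbox{and also }\delta\le Ch\mbox{ for a gap}.
\end{equation}
In case D, let $X_0$ be the point where $H=1$, with $X_0=0$ if $H(0)\ge1$. In case N, let $X_0=0$. We write $Z=X-X_0$.

\begin{lemma}\label{lem_outer}
Consider case D, or case N for a profile of order $a<2$. Suppose that $kZ=R\ge1$ at a point $X_*\in J$. Then, on $(X_*,\lambda x_1)$,
$$
\Big|\Delta\theta-\int k\Big|\le\frac CR+C\omega\log^4\lambda .
$$
\end{lemma}

\begin{proof}
By \eqref{Hbounds}, $H-H_c\ge C^{-1}\omega^aX^{a-1}Z$ for $Z>0$. Hence $|H'|\le C(H-H_c)/Z$ and $|H''|\le C(H-H_c)/Z^2$. Using \eqref{kH}, we obtain
$$
|\sigma|\le\frac C{kZ},\qquad k\sigma^2+|\sigma'|\le\frac C{kZ^2}.
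$$
In case D, $k$ is increasing. In case N, $k\asymp1+(\omega X)^{-a/2}$, so that $k(X)\ge C^{-1}k(X_*)(X_*/X)^{a/2}$ for $X\ge X_*$. In both cases the terms involving $\sigma$ in \eqref{wkb2} are at most $C/R$.

By \eqref{dsmall}, it remains to check that $\int(k+k^{-1})\le C\omega^{-1}\log^2\lambda$. In case N this follows from $a<2$. In case D we have $k\le1$, so $Z\ge1$ on the interval. Also $k^2\asymp\min\{1,H-1\}$, and $X_0\asymp\omega^{-1}$ for a profile. Thus, for profiles and gaps alike,
\begin{equation}\label{klower}
k\ge C^{-1}\min\{1,\omega Z\},
\end{equation}
and the required bound follows.
\end{proof}

\subsection{Cusps}
Let $h$ be a profile. In case N the end $X=0$ is singular, with $P\asymp(\omega X)^a$ near it. For $a<2$, the Volterra equation
\begin{equation}\label{volterra}
f_0(X)=1-\int_0^X\frac1{P(s)}\int_0^sVf_0\,dt\,ds
\end{equation}
has a unique continuous solution, which is positive on some interval $[0,X']$. If $f$ vanishes near $0$, then
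$$
\int_0^{X'}(Pf'^2-Vf^2)=\int_0^{X'}Pf_0^2\big((f/f_0)'\big)^2+\frac{Pf_0'}{f_0}(X')\,f(X')^2 .
$$
Since $\int_0dX/P=\infty$, the first term on the right can be made arbitrarily small with $f(X')$ fixed. So the index is that of the regular problem on $X>X'$ with the Robin condition satisfied by $f_0$. In particular, \eqref{sturm} holds with the angle of $f_0$.

\begin{proposition}\label{prop_cusp}
Let $h$ be a profile. In case N, assume $a<2$ and let $\theta$ be the angle of $f_0$. In case D, let $\theta$ be the angle of the solution with a closed or free end at $H=1/2$. Then, as $\lambda\to\infty$,
$$
\theta(\lambda x_1)=\int_Jk+\frac\pi4-\frac{\pi\nu}2+o(1),\qquad
\nu=\begin{cases}\dfrac{a-1}{2-a}&\mbox{in case N},\\[1ex] 0&\mbox{in case D}.\end{cases}
$$
In particular, $\pi\ind t_\pm=\int_Jk+O(1)$.
\end{proposition}

\begin{proof}
\textbf{Case N.} Put $X=Bs$, where $B^{2-a}=c\omega^a$, and fix $S>0$. Uniformly on $0<s\le S$,
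$$
P=B^2s^a(1+o(1)),\qquad V=1+o(1),\qquad k\,dX=(1+o(1))s^{-a/2}ds .
$$
Since $s^{1-a}$ is integrable, \eqref{volterra} and Gronwall's inequality show that $f_0$ and its flux $B^{-2}P\partial_sf_0$ converge uniformly on $[0,S]$. The limit is the bounded solution of $(s^af')'+f=0$. It is a positive multiple of
$$
z^{-\nu}J_\nu(z),\qquad z=\frac2{2-a}s^{1-a/2}=\lim\int_0^{Bs}k .
$$
The limiting angle satisfies $\cot\theta=f_z/f$. By the asymptotics of $J_\nu$ and of its zeros \cite{Ol}, it equals $z+\pi/4-\pi\nu/2+o(1)$ as $z\to\infty$. At $X_*=BS$ we have $R\to S^{1-a/2}$. We apply Lemma \ref{lem_outer}, let $\lambda\to\infty$, and then let $S\to\infty$.

\textbf{Case D.} Put $s=\alpha Z$, where $\alpha^3=3H'(X_0)\asymp\omega$. By \eqref{dsmall}, $\delta/\alpha^2\to0$. Thus \eqref{ode} becomes
$$
\big((1+o(1))f_s\big)_s+(s+o(1))f=0,
$$
locally uniformly in $s\in\bR$, while the left end tends to $-\infty$. As $E$ is increasing, $V<0$ wherever $s\le-1$. So $f$ is nonnegative and nondecreasing there, for either end condition.

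Normalize the Cauchy data at $s=-1$ to have length one. Every subsequential limit is then a nontrivial solution of $f''+sf=0$ that is bounded and nonnegative on $(-\infty,-1]$. It is therefore a positive multiple of $\operatorname{Ai}(-s)$. Its angle is $z+\pi/4+o(1)$ as $z=\frac23s^{3/2}\to\infty$, see \cite{Ol}, and again $z=\lim\int k$. At $s=S$ we have $R\to S^{3/2}$, and we conclude as in case N.
\end{proof}

\subsection{Gaps}
Now let $h$ be as in \eqref{gap}, so that $\omega=\lambda^{-1/2}$. Put
$$
\mu=\frac\lambda c-\frac14,\qquad \Lambda=\max\{\lambda,\lambda_0\},\qquad x=\sqrt{\frac\varepsilon{2c}}\,\sinh\xi .
$$
When $\varepsilon\le\Lambda^{-2}$, we call $0<x<1/\Lambda$ the \emph{inner interval}. It corresponds to $0<\xi<\xi_*$, where
\begin{equation}\label{xistar}
\xi_*=\log\frac1{\Lambda\sqrt\varepsilon}+O(1).
\end{equation}
When $\varepsilon>\Lambda^{-2}$, the inner interval is empty and we set $\xi_*=0$.

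\begin{lemma}\label{lem_inner}
Let $\lambda>0$ be arbitrary, and let $\delta\le Ch$. In case N, on the inner interval,
$$
\pi\ind t_\pm=\sqrt{\mu_+}\,\xi_*+O(1),\qquad\int k\,dX=\sqrt{\lambda/c}\,\xi_*+O(1).
$$
\end{lemma}

\begin{proof}
Let $d=\min\{\xi,\xi_*-\xi\}$. On the inner interval $\sqrt h\le C\Lambda^{-1}e^{-d}$, and $x$, $\lambda h$, and $\delta$ are all $O(\sqrt h)$. Hence
$$
p=\lambda\Big(\frac\varepsilon2+cx^2\Big)\big(1+O(\Lambda^{-1}e^{-d})\big),
$$
which gives the second formula. Up to a positive factor, and relative errors $O(\Lambda^{-1}e^{-d})$ in its two coefficients, $t_\pm$ equals
$$
\int_0^{\xi_*}\Big(f_\xi^2-\frac\lambda cf^2\Big)\cosh\xi\,d\xi .
$$
We may take both ends closed. With $w=f\sqrt{\cosh\xi}$, this integral is $\int w'^2-(\mu-\frac14\cosh^{-2}\xi)w^2$. It therefore suffices to consider the two forms
$$
\int_0^{\xi_*}\big[(1\pm C\Lambda^{-1}e^{-d})w'^2-(\mu\mp Ce^{-d})w^2\big]d\xi .
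$$
By monotonicity we may assume $\mu\ge0$. Let $m=\max\{\sqrt\mu,(1+\xi_*)^{-1}\}$, so that $m\xi_*=\sqrt\mu\,\xi_*+O(1)$.

On the set $\{e^{-d}>m\}$, the potential is at most $Ce^{-d}$. This set contributes $O(1)$ to the index, because $\int_0^\infty(\frac12w'^2-Ce^{-s}w^2)\,ds$ has finite index. Its length multiplied by $m$ is also $O(1)$. On the remaining interval we use the Pr\"ufer angle with the constant scale $m$ in place of $pk$. It satisfies
$$
\theta'=m+O\Big(\frac m\Lambda e^{-d}+\frac{e^{-d}}m+\frac1{1+\xi_*}\Big).
$$
Since $m\le C\sqrt\Lambda$, and $e^{-d}\le m$ on this interval, the error has integral $O(1)$.
\end{proof}

\begin{proposition}\label{prop_gap}
For a gap and $\lambda\ge\lambda_0$,
$$
\pi\ind t_\pm=\begin{cases}
\int_Jk-\frac12\big(\sqrt{\lambda/c}-\sqrt\mu\big)\Phi(\lambda\varepsilon/2)+O(1)&\mbox{in case N},\\[1ex]
\int_Jk+O(1)&\mbox{in case D}.
\end{cases}
$$
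\end{proposition}

\begin{proof}
\textbf{Case N.} We have $|\partial_H^j(1/k)|\le CH^{1/2-j}e^{-H}$ for $j=1,2$. Also $H'^2\le C\omega^2H$ and $|H''|\le C\omega^2$. Therefore
$$
|\sigma|\le C\omega,\qquad k\sigma^2+|\sigma'|\le C\omega^2H^{-1/2}.
$$
Outside the inner interval, $H\ge C^{-1}\omega^2(1+X)^2$, and so $\int k\le C\omega^{-1}\log^2\lambda$ there. Thus the right-hand side of \eqref{wkb2} over this part of $J$ is $O(\omega\log^4\lambda)$. Adding Lemma \ref{lem_inner}, we get
$$
\pi\ind t_\pm=\int_Jk-\big(\sqrt{\lambda/c}-\sqrt\mu\big)\xi_*+O(1).
$$
Whether or not the inner interval is empty, $\xi_*=\frac12\Phi(\lambda\varepsilon/2)+O(\log\lambda)$. Since $\sqrt{\lambda/c}-\sqrt\mu=O(\lambda^{-1/2})$, the formula follows.

\textbf{Case D.} Choose $X_*$ so that $kZ=1$ there. By \eqref{klower}, $X_*-X_0\le C\omega^{-1/2}$. Since $X_0\le C\omega^{-1}$, we have $X_*\in J$, and Lemma \ref{lem_outer} applies to the right of $X_*$. On $(X_0,X_*)$ we have $\int k\le1$, and the index is at most
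$$
C+C\big(k(X_*)+\sup\sqrt\delta\,\big)(X_*-X_0)=O(1).
$$
To the left of $X_0$ we have $k=0$ and $E\le-C^{-1}\omega^2Z^2$. By \eqref{dsmall}, $V$ can be positive there only for $|Z|\le C\log\lambda$, and then $V\le C\omega^2\log^2\lambda$. This part also contributes $O(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm_gap} and \ref{thm_cusp}}

We first take $\lambda\ge\lambda_0$. We cover the boundary by disjoint pieces of two kinds, each of which is nearly a channel after dilation by $\lambda$.

\textbf{Step 1: narrow pieces.} We attach one such piece to each cusp. If $\lambda\varepsilon\le\log^2\lambda$, we attach one to each of the two halves $x>0$ and $x<0$ of the gap. If $\lambda\varepsilon>\log^2\lambda$, we attach none to the gap. By reflection it suffices to consider $x>0$.

Put $\beta=h^{1-1/a}$. Our assumptions give
\begin{equation}\label{beta}
|g_\pm'|^2+h|g_\pm''|\le C\beta^2 .
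\end{equation}
On $\{0<t<x_1,\ -h(t)<y<0\}$ define
$$
\Psi_\pm(t,y)=\Big(x,\ g_\pm(x)\pm y\,\frac{h(x)}{h(t)}\Big),\qquad x=t\mp g_\pm'(t)\big(y+h(t)\big).
$$
Since $x-t=O(\beta h)$, \eqref{beta} implies $h(x)/h(t)=1+O(\beta^2)$ and $g_\pm'(x)-g_\pm'(t)=O(\beta^3)$. Therefore
\begin{equation}\label{jacobian}
\partial_t\Psi_\pm=(1,g_\pm'(t))+O(\beta^2),\qquad
\partial_y\Psi_\pm=\pm(-g_\pm'(t),1)+O(\beta^2),
\end{equation}
and $D\Psi_\pm^TD\Psi_\pm=I+O(\beta^2)$. The maps are injective, because the image point determines $y/h(t)$, and $x$ increases with $t$ when this ratio is fixed. They send $\{y=0\}$ to the graphs of $g_\pm$. They agree on the bottom, which they send to the middle curve $(g_++g_-)/2$. The narrow piece is the union of the two images and this curve.

A function on the piece corresponds to a pair $(u_+,u_-)$ with equal traces on the bottom. After dilation, $Q_\lambda$ on the piece lies between
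$$
q_-(u_+)+q_-(u_-)\quad\mbox{and}\quad q_+(u_+)+q_+(u_-),\qquad\mbox{with }\eta=C\beta^2 .
$$
In the variables $(u_+\pm u_-)/\sqrt2$, each of these is the direct sum of a form of case N and a form of case D. On the piece $h\le C\lambda^{-1}\log^2\lambda$ and $\delta\le C\beta^2$, so \eqref{dsmall} holds. By Propositions \ref{prop_red}, \ref{prop_cusp}, and \ref{prop_gap}, the index of the piece, with free or with closed ends, is
\begin{equation}\label{narrow}
\frac\lambda\pi\int_0^{x_1}(k_N+k_D)(\lambda h)\,dx-\frac G{2\pi}+O(1).
\end{equation}
Here $G=0$ for a cusp, and $G=(\sqrt{\lambda/c}-\sqrt\mu)\Phi(\lambda\varepsilon/2)$ for a gap. As $\lambda x_1\sup\beta^2\to0$, the piece covers a part of $\partial\Omega$ of length $2x_1+O(1/\lambda)$.

\textbf{Step 2: layers.} Cut the rest of $\partial\Omega$ at the corners, and at one point of each remaining closed curve. This leaves a bounded number of arcs. Let $\gamma:[0,l]\to\mathbb C$ be one of them, parametrized by arc length with $\Omega$ on the left, and write $\gamma''=i\kappa\gamma'$. For a small constant $c_0$, put
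$$
T(s)=\min\{c_0s,\ c_0(l-s),\ \lambda^{-1}\log\lambda\}.
$$
The layer of $\gamma$ is the image of $\{0<s<l,\ -T(s)<y<0\}$ under
$$
\Psi(s,y)=\gamma(s)-i\gamma'(s)\big(y+\tfrac12\kappa(s)y^2\big).
$$
Let $r$ be the distance from $\gamma(s)$ to the nearest cusp, or $r=1$ if there is none. Then $\kappa^2+|\kappa'|\le Cr^{-2}$. Moreover, $\lambda r$ is bounded below by a positive power of $\lambda$.

For small $c_0$ and large $\lambda_0$, the disk of radius $4T(s)$ that is tangent from inside at $\gamma(s)$ lies in $\Omega$. Indeed, $|\kappa|T$ is small, the angles at the corners are positive, and the width of a cusp or gap along the arcs is at least $C^{-1}\lambda^{-1}\log^2\lambda$. So $\gamma(s)$ is the unique boundary point nearest to $\Psi(s,y)$. Hence $\Psi$ is injective and the layers are disjoint subsets of $\Omega$. They also avoid the narrow pieces. By \eqref{jacobian}, the end $\{t=x_1\}$ of such a piece is a nearly vertical curve, whereas the adjacent layers leave its endpoints inside narrow horizontal cones.

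We compute
$$
\partial_s\Psi=\gamma'\big(1+\kappa y+O(y^2/r^2)\big),\qquad\partial_y\Psi=-i\gamma'(1+\kappa y).
$$
The Dirichlet integral is conformally invariant, and $\Psi$ preserves length on $\{y=0\}$. Thus, after dilation, $Q_\lambda$ on the layer lies between $q_-$ and $q_+$, with
$$
H=\lambda T,\qquad\eta=C(\lambda r)^{-2}\log^2\lambda .
$$
Here $|H'|\le c_0$, and both $\sup\eta$ and $\int\eta\,dX$ tend to zero. So we may assume $\delta\le1/2$. The region $\{H<2\}$ consists of two fixed triangles and contributes $O(1)$ to the index. On $\{H\ge2\}$ we have $k\asymp1$ and $|k-1|+|k'|\le Ce^{-H}$ in both cases, and $\int e^{-H}dX=O(1)$. Proposition \ref{prop_red} and \eqref{wkb1} now show that the index of the layer is
\begin{equation}\label{layer}
\lambda l/\pi+O(1),
\end{equation}
whether or not functions are required to vanish on its inner side.

\textbf{Step 3: summation.} The pieces are disjoint and cover $\partial\Omega$ up to finitely many points. The rest of $\Omega$ contributes a nonnegative amount to $Q_\lambda$. So $\cN(\lambda)$ is at most the sum of the indices of the pieces with free inner boundaries. Extension by zero shows that it is at least the corresponding sum with zero inner boundary values. By \eqref{narrow} and \eqref{layer},
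\begin{equation}\label{sum}
\cN(\lambda)=\frac{|\partial\Omega|}\pi\lambda+\sum_{\rm narrow\ pieces}\Big(\frac\lambda\pi\int_0^{x_1}K(\lambda h)\,dx-\frac G{2\pi}\Big)+O(1).
\end{equation}
Since $K$ decays exponentially, the upper limit $x_1$ can be replaced by a small constant. This proves \eqref{cusp1}.

To evaluate the integrals, define $\tilde x$ by $h(x)=h(0)+c\tilde x^a$. For a gap, and under the hypothesis of \eqref{cusp2}, we have $dx=(1+O(\tilde x^{a-1}))\,d\tilde x$. The error term contributes at most $C\int_0^\infty|K|\,dH$. Therefore
\begin{equation}\label{evaluate}
\lambda\int_0^{x_1}K(\lambda h)\,dx=c^{-1/a}\lambda^{1-1/a}\int_0^\infty K(\lambda h(0)+s^a)\,ds+O(1).
\end{equation}
Taking $k$ as the variable of integration gives
\begin{equation}\label{constants}
\int_0^\infty\big(k_N(s^a)-1\big)\,ds=I_N(a),\qquad\int_0^\infty\big(1-k_D(s^a)\big)\,ds=I_D(a).
\end{equation}
This yields \eqref{cusp2}, and Theorem \ref{thm_cusp} follows.

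For a gap with $\lambda\varepsilon\le\log^2\lambda$, the right-hand side of \eqref{evaluate} is $\frac12\sqrt{\lambda/c}\,\Phi(\lambda\varepsilon/2)+O(1)$. The two narrow pieces in \eqref{sum} thus give $\pi^{-1}\sqrt\mu\,\Phi(\lambda\varepsilon/2)+O(1)$ in total. If $\lambda\varepsilon>\log^2\lambda$, the sum is empty and $\sqrt\mu\,\Phi(\lambda\varepsilon/2)=O(1)$. This proves Theorem \ref{thm_gap} for $\lambda\ge\lambda_0$.

\textbf{Step 4: bounded $\lambda$.} Let $\lambda<\lambda_0$ and $\varepsilon<\varepsilon_0\le\lambda_0^{-2}$. We use the pieces constructed for $\lambda_0$, and cut each of the two channels of case N at $t=1/\lambda_0$. In the original variables all the forms decrease with $\lambda$. Apart from the two forms over the inner intervals, their indices at $\lambda_0$ are bounded independently of $\varepsilon$, by the preceding estimates. Hence the same is true at $\lambda$. By Proposition \ref{prop_red}, Lemma \ref{lem_inner}, and \eqref{xistar},
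$$
\cN(\lambda)=\frac2\pi\sqrt{\mu_+}\,\xi_*+O(1)=\frac1\pi\sqrt{\mu_+}\,\log\frac1\varepsilon+O(1).
$$
If $\mu>0$, then $c/4<\lambda<\lambda_0$, and so $\Phi(\lambda\varepsilon/2)=\log(1/\varepsilon)+O(1)$. The proof of Theorem \ref{thm_gap} is complete. \qed

\section{Proof of Theorem \ref{thm_slosh}}

After dilation by $\lambda$, the container is a channel over $(0,\lambda L)$ with $\eta=0$. Within distance $x_1$ of an endpoint,
$$
\delta\le C\omega^2H^{2-2/a}e^{-H}\le C\omega^2,
$$
where $a$, $\omega$, and $x_1$ refer to that endpoint. So Proposition \ref{prop_cusp} applies at both ends. In between, $H\ge C^{-1}\log^2\lambda$ and $H'$ is bounded. Thus $\delta$ and $k'$ are $O(\lambda^{-2})$ there, and the right-hand side of \eqref{wkb1} tends to zero. For both $t_+$ and $t_-$ we obtain, at the midpoint,
$$
\theta_1+\theta_2=\Theta(\lambda)+o(1),\qquad
\Theta(\lambda):=\lambda\int_0^Lk(\lambda h)\,dx+\frac\pi2-\frac\pi2(\nu_1+\nu_2).
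$$
By Proposition \ref{prop_red} and \eqref{sturm}, for every $\tau>0$ and all large $\lambda$,
$$
\#\{m\ge1:\ m\pi<\Theta(\lambda)-\tau\}\le\cN(\lambda)\le\#\{m\ge1:\ m\pi<\Theta(\lambda)+\tau\}.
$$
Since $\cN(\lambda_n)\le n-1$, the first inequality gives $\Theta(\lambda_n)\le n\pi+\tau$. Since $\cN(\lambda)\ge n$ for $\lambda>\lambda_n$ and $\Theta$ is continuous, the second gives $\Theta(\lambda_n)\ge n\pi-\tau$. Hence $\Theta(\lambda_n)=n\pi+o(1)$, which is (i) in case N and (ii) in case D.

For the last assertion, we repeat the substitution leading to \eqref{evaluate}, with $k-1$ in place of $K$. Now $dx=(1+o(\tilde x^{a-1}))\,d\tilde x$, so the error tends to zero by dominated convergence. The constants are given by \eqref{constants}. \qed

\end{document}
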